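# The Haagerup property for C\*-algebras: a converse to Suzuki's theorem, a relative version, and the subalgebra problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki proved that a unital nuclear C\*-algebra has the Haagerup property with respect to every faithful trace. His proof needs only that the GNS von Neumann algebra is injective. We turn this into a characterization: a tracial von Neumann algebra with separable predual is injective if and only if all its weakly dense C\*-subalgebras have the Haagerup property, or even a completely bounded weakening of it. We also extend Suzuki's theorem from amenable algebras to amenable inclusions. It follows that $C^*_r(\mathbb Z^2\rtimes \mathrm{SL}_2(\mathbb Z))$ has the Haagerup property for some faithful trace. Finally, we answer a question of Suzuki: the Haagerup property does not pass to C\*-subalgebras, even among simple exact C\*-algebras with a unique trace.

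## 1. Introduction

Traces are tracial states. A tracial von Neumann algebra $(M,\tau)$ carries a faithful normal trace. Subalgebras contain the unit unless stated otherwise.

Let $\tau$ be a faithful trace on a unital C\*-algebra $A$. A linear map $A\to A$ is *$L^2$-compact* if it extends to a compact operator on $L^2(A,\tau)$. A positive map $\Phi$ is *subtracial* if $\tau\circ\Phi\le\tau$. Following Dong [Do], $(A,\tau)$ has the *Haagerup property* if there is a net of subtracial, $L^2$-compact, unital completely positive (u.c.p.) maps $\Phi_\alpha:A\to A$ with $\|\Phi_\alpha(a)-a\|_2\to0$ for all $a\in A$.

We say that $(A,\tau)$ has the *weak Haagerup property* if the same convergence holds for a net of $L^2$-compact maps $A\to A$ with $\sup_\alpha\|\Phi_\alpha\|_{cb}<\infty$. This is modelled on Knudby's notion [Kn], without any symmetry condition.

### Previous results

Suzuki's main theorem [Su, Theorem 3.6] says that $(A,\tau)$ has the Haagerup property if $A$ is nuclear. He observes that it suffices for $\pi_\tau(A)''$ to be injective. This covers amenable traces on exact algebras [Su, Corollary 3.7].

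The property is preserved by direct sums, tensor products and reduced free products [Su, Theorem 3.12], and by crossed products by amenable groups [Do]. A group $\Gamma$ has the Haagerup property exactly when $C_r^*(\Gamma)$ has it for the canonical trace [Do]. Crossed products were studied further in [MSTT]. For von Neumann algebras, the property passes to subalgebras [Jo] and upwards along amenable inclusions (Bannon–Fang [BF]; see also [ZF]).

Suzuki asked whether the property passes to C\*-subalgebras [Su, Question 7.2]. To my knowledge this has remained open, and no pair $(A,\tau)$ was known to fail the property while $\pi_\tau(A)''$ has it.

### New results

**Theorem A.** *For a tracial von Neumann algebra $(M,\tau)$ with separable predual, the following are equivalent.*

1. *$M$ is injective.*
2. *Every C\*-subalgebra of $M$ has the Haagerup property with respect to $\tau$.*
3. *Every separable weakly dense C\*-subalgebra of $M$ has the weak Haagerup property with respect to $\tau$.*

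*Conditions (1) and (2) are equivalent without the separability assumption.*

The implication (1)⇒(2) is Suzuki's. The new implication is (3)⇒(1), and it assumes neither exactness nor Connes embeddability. Thus no condition on $\pi_\tau(A)''$ weaker than injectivity implies the Haagerup property of $(A,\tau)$. For instance, $L(\mathbb F_2)$ has a weakly dense C\*-subalgebra without the weak Haagerup property.

An extension of Suzuki's sufficient condition must therefore use the C\*-algebra itself. The next theorem gives one.

**Theorem B.** *Let $\tau$ be a faithful trace on $A$, and let $M=\pi_\tau(A)''$. Let $(B_s)$ be a family of C\*-subalgebras with $\tau$-preserving conditional expectations $E_s:A\to B_s$, and put $N_s=B_s''\subset M$. Suppose that the $M$-bimodule $L^2(M)$ is weakly contained in $\bigoplus_s L^2(M)\otimes_{N_s}L^2(M)$. Then $(A,\tau)$ has the Haagerup property if and only if every $(B_s,\tau)$ does.*

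For a single subalgebra, the hypothesis says that $N\subset M$ is an amenable inclusion in Popa's sense. The case $B=\mathbb C$ is Suzuki's theorem in its injective form. Dong's theorem on amenable crossed products is another special case.

**Corollary C.** *Let a group $\Gamma$ with the Haagerup property act on a unital C\*-algebra $D$, preserving a faithful trace $\tau$. Suppose $\pi_\tau(D)''$ is a product of matrix algebras. Then $D\rtimes_r\Gamma$ has the Haagerup property for the induced trace.*

*In particular, the reduced C\*-algebras of*
$$\mathbb Z^2\rtimes \mathrm{SL}_2(\mathbb Z),\qquad H_3(\mathbb Z)\rtimes \mathrm{SL}_2(\mathbb Z),\qquad \mathbb F_p[t]^2\rtimes \mathrm{SL}_2(\mathbb F_p[t])$$
*have faithful traces with the Haagerup property.*

Suzuki showed that these three algebras embed into algebras with such a trace [Su, Theorem 4.22 and Remark 4.23]. After [Su, Question 7.1] he suggests that $C_r^*(\Gamma)$ might itself have such a trace for a non-Haagerup group $\Gamma$. Corollary C confirms this. It does not decide whether the isomorphism class of $C^*_r(\Gamma)$ determines the Haagerup property of $\Gamma$.

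Some hypothesis on $\tau$ is needed in Corollary C, as $C(\mathbb T^2)\rtimes_r\mathrm{SL}_2(\mathbb Z)$ with Lebesgue measure shows. In particular, the unrestricted permanence statement in the preprint [HK] cannot hold as stated.

**Theorem D.**

1. *The exact C\*-algebra $C_r^*((\mathbb Z/2)\wr\mathbb F_2)$ has two faithful traces with the Haagerup property whose average does not have it.*
2. *There is a unital inclusion $A\subset B$ of separable, simple, exact C\*-algebras, each with a unique trace, such that $B$ has the Haagerup property and $A$ does not.*

### Conventions

We write $\mathrm{tr}$ for the normalized trace on $\mathbb M_d$. Norms on tensor products are spatial.

Suppose $A$ is weakly dense in $(M,\tau)$ and $\Phi:A\to A$ is completely bounded and $L^2$-bounded. By Kaplansky's density theorem in each $\mathbb M_n(M)$, the $L^2$-extension of $\Phi$ restricts to a normal map $M\to M$ with the same cb-norm. This extension is completely positive if $\Phi$ is. We denote it by $\Phi$ as well.

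## 2. Two lemmas

The proof of Theorem A plays an upper bound for random unitaries against a bimodule that exceeds this bound. Using mutually distant matrix tuples as an obstruction goes back to Voiculescu and to Junge–Pisier [JP].

### Random unitaries

The Gaussian moment comparison below is an idea of Haagerup–Thorbjørnsen [HT]. The passage from Gaussian to unitary matrices is a standard device of Marcus and Pisier. Cutting by a projection lets us avoid any exactness assumption. Put $\kappa=500$.

**Lemma 1.** *For each $d$, let $U^{(d)}_1,\dots,U^{(d)}_k$ be independent Haar unitaries in $\mathbb M_d$, all defined on one probability space. Let $b_1,\dots,b_k$ be contractions in a tracial von Neumann algebra $(N,\sigma)$. Almost surely, for every $\varepsilon>0$ there is a projection $e\in N$ with $\sigma(e)>1-\varepsilon$ and*
$$\limsup_{d\to\infty}\Big\|\sum_i b_ie\otimes \overline{U_i^{(d)}}\Big\|\le\kappa\sqrt k .$$
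*Moreover, almost surely this inequality holds with $e=1$ simultaneously for all $k$-tuples of contractions in all matrix algebras.*

*Proof.* Let $Z_1,\dots,Z_k$ be independent $d\times d$ matrices with independent centred complex Gaussian entries of variance $1/d$. By Wick's formula, every word in the $Z_i$ and $Z_i^*$ has nonnegative expected trace. Expand the $2d$-th power of the tracial $L^{2d}$-norm and use $\|b_i\|\le1$. This gives
$$\mathbb E\Big\|\sum b_i\otimes Z_i\Big\|_{2d}^{2d}\le \mathbb E\Big\|\sum Z_i\Big\|_{2d}^{2d}\le k^d\,\mathbb E\|Z_1\|^{2d}.$$

The unit sphere of $\mathbb C^d$ has a $\frac14$-net with at most $9^{2d}$ points, and $\|Z_1\|\le2\max|\langle Z_1\xi,\eta\rangle|$ over pairs from the net. Since $\mathbb E|\langle Z_1\xi,\eta\rangle|^{2d}=d!/d^d\le1$, we get $\mathbb E\|Z_1\|^{2d}\le162^{2d}$.

The matrix $Z_i$ has the same law as $\overline{U_i^{(d)}}|Z_i|$ with independent factors. By unitary invariance, $\mathbb E|Z_i|=\beta1$ for a scalar $\beta$. Since $\mathbb E\,\mathrm{tr}|Z_i|^2=1$ and $\mathbb E\,\mathrm{tr}|Z_i|^4=2$, Hölder's inequality gives $\beta\ge2^{-1/2}$. Put $S_d=\sum b_i\otimes\overline{U_i^{(d)}}$. By Jensen's inequality,
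$$\mathbb E\|S_d\|_{2d}^{2d}\le(162\sqrt{2k})^{2d}\le(\tfrac12\kappa\sqrt k)^{2d}.$$
Let $f_d$ be the spectral projection of $|S_d|$ for $(\kappa\sqrt k,\infty)$. Then $\mathbb E(\sigma\otimes\mathrm{tr})(f_d)\le4^{-d}$, so almost surely $\sum_d d^3(\sigma\otimes\mathrm{tr})(f_d)<\infty$.

Each of the $d^2$ entries of $f_d\in\mathbb M_d(N)$ has right support of trace at most $d\,(\sigma\otimes\mathrm{tr})(f_d)$. Let $s_d$ be the join of these supports. Then $\sum_d\sigma(s_d)<\infty$. For large $d_0$, the projection $e=1-\bigvee_{d\ge d_0}s_d$ has trace greater than $1-\varepsilon$. For $d\ge d_0$ we have $f_d(e\otimes1)=0$, and hence $\|S_d(e\otimes1)\|\le\kappa\sqrt k$.

If $N=\mathbb M_n$ and $\varepsilon<1/n$, then $e=1$. Applying this to a countable dense set of matrix tuples proves the last assertion. ∎

### A bimodule with a free group

We use the following criterion of Connes and Haagerup [Ha2, Lemma 2.2]. A finite von Neumann algebra is injective if and only if
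$$\Big\|\sum_{i=1}^k zw_i\otimes\overline{zw_i}\Big\|=k$$
for all unitaries $w_1,\dots,w_k$ and all nonzero central projections $z$.

For a group $G$, we regard $\ell^2\otimes\ell^2(G)$ as a space of columns. The algebra $B(\ell^2)\bar\otimes LG$ acts by left multiplication, and it is the commutant of the representation $\eta\mapsto\eta g^{-1}$ of $G$.

**Lemma 2.** *Let $(M,\tau)$ be noninjective with separable predual. Then there exist*

- *nonzero orthogonal projections $p,r\in M$, with $rMr$ of type $\mathrm{II}_1$;*
- *disjoint nonempty finite sets $I_1,I_2,\dots$ of even positive integers, with $k_m=|I_m|$ and union $I$;*
- *unitaries $u_i\in pMp$ for $i\in I$;*
- *a normal, possibly nonunital, $*$-homomorphism $\pi:M\to B(\ell^2)\bar\otimes LG$, where $G$ is the free group on $(g_i)_{i\in I}$;*
- *a unit vector $v=\pi(1)v\in\ell^2\otimes\ell^2(G)$,*

*such that*
$$\langle\pi(x)\,v g_i^{-1},v\rangle=\frac m{\sqrt{k_m}}\,\frac{\tau(xu_i^*)}{\tau(p)}\qquad(x\in M,\ i\in I_m).\tag{1}$$

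*Proof.* The type $\mathrm{II}_1$ summand of $M$ is noninjective. Write its unit as $r+r'$ with $r\sim r'$. Then $r'Mr'$ is noninjective. By the criterion, there are a nonzero projection $p\le r'$ and unitaries $w_1,\dots,w_k\in pMp$ with $k^{-1}\|\sum w_i\otimes\bar w_i\|<1$.

Passing to all products of a fixed large length makes this ratio arbitrarily small. So we can choose $I_m$ and $(u_i)_{i\in I_m}$ with
$$D_m:=\Big\|\sum_{i\in I_m}u_i\otimes\bar u_i\Big\|\le\frac{k_m}{2^{m+2}m^2}.$$
Let $\tau_p$ be the normalized trace on $pMp$. Comparing with the $L^2$-norm gives $D_m^2\ge\sum_{i,j\in I_m}|\tau_p(u_i^*u_j)|^2\ge1$. Hence $t_m:=m/\sqrt{k_m}$ is less than $1$. The operator
$$T=\sum_m t_m^2\sum_{i\in I_m}\big(u_i\otimes\bar u_i+u_i^*\otimes\bar u_i^*\big)$$
has norm at most $\sum_m2t_m^2D_m\le\frac12$.

Let $u:G\to\mathcal U(pMp)$ be the homomorphism with $u(g_i)=u_i$. Give the letters $g_i^{\pm1}$ with $i\in I_m$ the weight $t_m$. Let $\varphi(g)$ be the product of the weights of the letters in the reduced word $g$.

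As in Haagerup's argument [Ha1], $\varphi$ is positive definite, because $-\log\varphi$ is the length function of a weighted tree metric. Let $(\pi_\varphi,H_\varphi,\xi_\varphi)$ be its GNS triple. All terms in the expansion of $(\tau_p\otimes\bar\tau_p)(T^n)$ are nonnegative. Keeping only the reduced words gives
$$\sum_{g\in G}\varphi(g)^2|\tau_p(u(g))|^2\le\sum_{n\ge0}(\tau_p\otimes\bar\tau_p)(T^n)\le2.\tag{2}$$

On $L^2(M)p\otimes H_\varphi$, the left action of $M$ commutes with the unitary representation
$$\gamma(g)(\eta\otimes\zeta)=\eta\, u(g)^*\otimes\pi_\varphi(g)\zeta .$$
The unit vector $\xi=\tau(p)^{-1/2}p\otimes\xi_\varphi$ satisfies
$$\langle x\gamma(g)\xi,\xi\rangle=\varphi(g)\,\tau(xu(g)^*)/\tau(p).$$
By (2), the positive definite function $\langle\gamma(\cdot)\xi,\xi\rangle$ is square summable. By Godement's theorem [Di, 13.8.6], the cyclic $G$-subspace $H_0$ generated by $\xi$ embeds in the regular representation.

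Let $H$ be the closed span of the subspaces $wH_0$ for $w\in\mathcal U(M)$. It is separable and invariant under both $M$ and $G$. It is spanned by $G$-subspaces equivalent to $H_0$, so there is a $G$-equivariant isometry $W:H\to\ell^2\otimes\ell^2(G)$. Put $\pi(x)=WxW^*$ and $v=W\xi$. ∎

## 3. Proof of Theorem A

Von Neumann subalgebras of an injective tracial algebra are injective. So (1)⇒(2) follows from Suzuki's theorem in its injective form. The implication (2)⇒(3) is trivial.

By the Connes–Haagerup criterion, a noninjective $M$ has a finitely generated noninjective von Neumann subalgebra. The last sentence of Theorem A therefore follows from the separable case. It remains to prove the following.

**Proposition 3.** *Let $M$ be noninjective with separable predual, and take the data of Lemma 2. There are contractions $a_1,a_2,\dots\in M$ such that $A=C^*(1,a_1,a_2,\dots)$ is weakly dense in $M$, such that $\tau(a_iu_i^*)\ge\tau(p)/2$ for all $i\in I$, and such that*
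$$\Big|\frac1{k_m}\sum_{i\in I_m}\tau(\Phi(a_i)u_i^*)\Big|\le\frac{2\kappa\,\tau(p)}m\,\|\Phi\|_{cb}\tag{3}$$
*for every $m$ and every completely bounded $L^2$-compact map $\Phi:A\to A$.*

Indeed, suppose $A$ had the weak Haagerup property with cb-norms at most $\Lambda$. Passing to the limit in (3) would give $\frac12\le2\kappa\Lambda/m$ for every $m$, which is absurd.

*Proof.* We place matrix models of $\pi$ in smaller and smaller corners of $M$, and we use each model infinitely often. Compactness will force $\Phi$ to compute its values in the $n$-th corner almost entirely from the earlier part of the algebra. Lemma 1 controls that part.

**Step 1: preliminary choices.** Choose orthogonal projections $p_n\le r$ with $\tau(p_n)=2^{-n}\tau(r)$ for $n\ge1$. Put $r_n=\sum_{l\ge n}p_l$ and $q_n=1-r_n$. Then $p\le q_n$, $q_n\nearrow1$ and $\tau(r_n)=2\tau(p_n)$.

Take independent Haar unitaries $U_i^{(d)}$ for $i\in I$. Let $\rho_d:C^*(G)\to\mathbb M_d$ be the representation of the full group C\*-algebra with $\rho_d(g_i)=U_i^{(d)}$. We also apply $\rho_d$ and the regular representation $\lambda$ entrywise to matrices.

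Independent Haar unitaries are almost surely asymptotically free (Voiculescu; see [AGZ, Theorem 5.4.10]). By this and Lemma 1, we can fix a realization with the following properties.

- **(U1)** $\mathrm{tr}\circ\rho_d$ converges pointwise on $C^*(G)$ to the canonical trace $\tau_G$.
- **(U2)** For each $m$ there is a projection $e_m\in pMp$ with $\tau(e_m)\ge\tau(p)/2$ and $\limsup_d\|\sum_{i\in I_m}u_ie_m\otimes\overline{U_i^{(d)}}\|\le\kappa\sqrt{k_m}$.
- **(U3)** The same bound holds with $(u_ie_m)_{i\in I_m}$ replaced by any tuple of matrix contractions.

For $i\in I_m$, put $b_i=u_ie_m$. The remaining indices include all odd $i$. For these, choose contractions $b_i\in q_iMq_i$ so that every contraction in $M$ is a $\|\cdot\|_2$-limit of a subsequence of $(b_i)$. Thus $b_i\in q_iMq_i$ for every $i$.

Let $j(1),j(2),\dots$ be the sequence $1,1,2,1,2,3,\dots$. Write $\lim_{n\mid j}$ for the limit as $n\to\infty$ along $\{n:j(n)=j\}$. Fix a metric $\mathrm{dist}$ for the strong\* topology on the unit ball of $B(\ell^2)\bar\otimes LG$.

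**Step 2: the induction.** At stage $n$ we choose a full matrix algebra $Q_n\subset p_nMp_n$ with unit $p_n$. We also choose contractions $y_{i,n}\in Q_n$, with $y_{i,n}=0$ for $i>n$. Before this stage, the contractions
$$a_i^{(n)}=b_i+\sum_{l<n}y_{i,l}$$
are already defined. Put $j=j(n)$.

*(a)* If the value $j$ occurs for the first time, we choose the $j$-th model. It consists of an integer $K_j$, contractions $X_{i,j}\in\mathbb M_{K_j}(C^*(G))$ for $i\ge1$, and a column $v_j\in\mathbb M_{K_j,1}(\mathbb C[G])$, such that
$$\tau_G(v_j^*v_j)=1,\qquad\|v_j-v\|_{\ell^2\otimes\ell^2(G)}<\tfrac1j,\qquad \mathrm{dist}\big(\lambda(X_{i,j}),\pi(a_i^{(n)})\big)<\tfrac1j\quad(i\le j).\tag{4}$$
This is possible by Kaplansky's theorem for $\bigcup_K\mathbb M_K(C_r^*(G))$, since contractions lift from quotients. For $i>j$ we take $X_{i,j}=0$. The same model is reused at all later occurrences of $j$.

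*(b)* Choose $d_n\ge n$ so large that
$$\Big\|\sum_{i\in I_m}a_i^{(n)}\otimes\overline{U_i^{(d_n)}}\Big\|\le2\kappa\sqrt{k_m}\qquad(m\le n).\tag{5}$$
This is possible by (U2) and (U3). Indeed, $(a_i^{(n)})_{i\in I_m}$ is the orthogonal direct sum of $(u_ie_m)_{i\in I_m}$ and finitely many tuples of matrix contractions.

*(c)* Since $p_nMp_n$ is of type $\mathrm{II}_1$, it contains a unital copy $Q_n$ of $\mathbb M_{K_j}(\mathbb M_{d_n})$. Put
$$y_{i,n}=\rho_{d_n}(X_{i,j})\quad(i\le n),\qquad V_n=\rho_{d_n}(v_j)\in\mathbb M_{K_j,1}(\mathbb M_{d_n}).$$

Now define the contractions $a_i=b_i+\sum_ly_{i,l}$, where the sum converges strongly\*. Since $\|a_i-b_i\|_2^2\le\tau(r_i)\to0$, the algebra $A=C^*(1,a_1,a_2,\dots)$ is weakly dense in $M$. For $i\in I_m$ we have $\tau(a_iu_i^*)=\tau(e_m)\ge\tau(p)/2$.

For $n\ge i$, the element $a_i$ commutes with $p_n$, and
$$p_na_i=y_{i,n},\qquad a_i=a_i^{(n)}+r_na_i.\tag{6}$$
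By (4) and the normality of $\pi$,
$$\lambda(X_{i,j})\to\pi(a_i)\quad\text{in the strong}^*\text{ topology as }j\to\infty.\tag{7}$$

**Step 3: test functionals.** Let $E_n:M\to Q_n$ be compression by $p_n$ followed by the trace-preserving conditional expectation onto $Q_n$. For $i\in I$, define
$$\omega_{n,i}(x)=\mathrm{tr}\big(V_n^*E_n(x)V_n\,(U_i^{(d_n)})^*\big)\qquad(x\in M).$$
Then $\|\omega_{n,i}\|\le\mathrm{tr}(V_n^*V_n)$, and (U1) gives $\lim_{n\mid j}\mathrm{tr}(V_n^*V_n)=1$. We need three further facts.

First, on Hilbert–Schmidt matrices the map $V\mapsto YVU^*$ is the operator $Y\otimes\bar U$. Since $E_n$ is completely contractive,
$$\Big|\sum_{i\in I_m}\omega_{n,i}(x_i)\Big|\le\mathrm{tr}(V_n^*V_n)\,\Big\|\sum_{i\in I_m}x_i\otimes\overline{U_i^{(d_n)}}\Big\|\qquad(x_i\in M).\tag{8}$$

Second, put $L_j=K_j\|v_j^*v_j\|_{C^*(G)}$. The Cauchy–Schwarz inequality for the normalized trace of $Q_n$ gives
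$$|\omega_{n,i}(x)|\le L_{j(n)}\,\tau(p_n)^{-1/2}\|x\|_2\qquad(x\in M).\tag{9}$$

Third, for $x\in A$ and $i\in I_m$,
$$\lim_{j\to\infty}\ \lim_{n\mid j}\ \omega_{n,i}(x)=\frac m{\sqrt{k_m}}\,\frac{\tau(xu_i^*)}{\tau(p)}.\tag{10}$$
By the bound on $\|\omega_{n,i}\|$, it suffices to check (10) for a $*$-polynomial $x=w(a_1,\dots,a_N)$. For $n\ge N$ with $j(n)=j$, (6) gives $E_n(x)=\rho_{d_n}(w(X_{1,j},\dots,X_{N,j}))$. By (U1), the inner limit exists and equals
$$\tau_G\big(v_j^*\,w(X_{1,j},\dots,X_{N,j})\,v_jg_i^{-1}\big)=\big\langle w(\lambda(X_{1,j}),\dots,\lambda(X_{N,j}))\,v_jg_i^{-1},v_j\big\rangle .$$
By (4), (7) and $\pi(1)v=v$, this tends to $\langle\pi(x)vg_i^{-1},v\rangle$ as $j\to\infty$. Now (1) gives (10).

**Step 4: compactness.** Let $\Phi:A\to A$ be completely bounded and $L^2$-compact, and extend it to $M$. Fix $m$.

For $i\in I_m$, the vectors $\tau(p_n)^{-1/2}r_na_i\in L^2(M)$ have norm at most $\sqrt2$. They lie in $r_nL^2(M)$ and $r_n\searrow0$, so they tend weakly to $0$. By compactness, their images under $\Phi$ tend to $0$ in norm. So for each fixed $j$, (9) gives
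$$\lim_{n\mid j}\omega_{n,i}(\Phi(r_na_i))=0 .$$
On the other hand, for $n\ge m$, (5) and (8) give
$$\Big|\sum_{i\in I_m}\omega_{n,i}(\Phi(a_i^{(n)}))\Big|\le\mathrm{tr}(V_n^*V_n)\cdot2\kappa\sqrt{k_m}\,\|\Phi\|_{cb}.$$
Using (6), we conclude that for every $j$,
$$\Big|\lim_{n\mid j}\sum_{i\in I_m}\omega_{n,i}(\Phi(a_i))\Big|\le2\kappa\sqrt{k_m}\,\|\Phi\|_{cb}.$$
Since $\Phi(a_i)$ lies in $A$, we may apply (10) to it. Letting $j\to\infty$ gives (3). ∎

## 4. Proofs of Theorem B and Corollary C

We use the approximate factorization method of Mingo [Mi] and Anantharaman-Delaroche–Havet [AH]. The additional difficulty is that every normalization must be made by elements of $A$. The density of $\tau\circ\Phi$ need not lie in $A$ for a general map $\Phi:A\to A$. We therefore arrange subtraciality before inserting the compact maps.

*Proof of Theorem B.* If $(\Phi_\alpha)$ witnesses the Haagerup property of $A$, then $(E_s\circ\Phi_\alpha|_{B_s})$ witnesses it for $B_s$. Conversely, assume that every $B_s$ has the property.

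Let $\mathcal H$ be a countably infinite multiple of $\bigoplus_sL^2(M)\otimes_{N_s}L^2(M)$. Call $\zeta\in\mathcal H$ *elementary* if it has finitely many nonzero components, each a finite sum of tensors of elements of $A$. Elementary vectors form a dense $A$-subbimodule of $\mathcal H$.

For elementary $\zeta$ we have $\langle x\zeta y,\zeta\rangle=\tau(\Theta_\zeta(x)y)$, where
$$\Theta_\zeta(x)=\sum_\nu c_\nu^*\,E_\nu(b_\nu^*xb_\nu)\,c_\nu .$$
Here the sum is finite, $b_\nu$ is a row over $A$, $c_\nu$ is a column over $A$, and $E_\nu:A\to B_\nu$ is one of the given expectations, applied entrywise. Moreover,
$$\tau\circ\Theta_\zeta=\tau(k_\zeta\,\cdot\,),\qquad k_\zeta=\sum_\nu b_\nu E_\nu(c_\nu c_\nu^*)b_\nu^*\in A_+ .$$

**Step 1: subtraciality.** Weak containment gives a net of elementary unit vectors with $\tau(\Theta_\zeta(x)y)\to\tau(xy)$ for all $x,y\in M$. Thus $\Theta_\zeta(x)\to x$ and $k_\zeta\to1$ weakly in $L^1(M)$. The maps $\Theta_\zeta$ of elementary unit vectors form a convex set. By Hahn–Banach, we may therefore assume that both convergences hold in $\|\cdot\|_1$.

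Put $f(t)=\max(1,t)^{-1/2}$. For $t\ge0$ we have $tf(t)^2\le1$ and $t(1-f(t))^2\le|t-1|$. So the vector $\zeta'=f(k_\zeta)\zeta$ is elementary and satisfies
$$k_{\zeta'}\le1,\qquad\|\zeta'-\zeta\|^2\le\|k_\zeta-1\|_1 .$$
Also $\|\Theta_{\zeta'}(x)-\Theta_\zeta(x)\|_1\le2\|x\|\,\|\zeta'-\zeta\|$. Hence $\mathrm{id}_A$ is a pointwise $\|\cdot\|_1$-limit of subtracial maps of the form $\Theta_\zeta$.

**Step 2: compactness.** Fix a subtracial $\Theta_\zeta$ and $\eta>0$. Put $d_\nu=E_\nu(c_\nu c_\nu^*)+\eta1$, an invertible positive matrix over $B_\nu$. Let $\Psi_\nu$ be subtracial $L^2$-compact u.c.p. maps on $B_\nu$, applied entrywise. Define
$$\Phi(x)=\sum_\nu c_\nu^*d_\nu^{-1/2}\,\Psi_\nu\big(d_\nu^{1/2}E_\nu(b_\nu^*xb_\nu)d_\nu^{1/2}\big)\,d_\nu^{-1/2}c_\nu .$$
This is a completely positive $L^2$-compact map $A\to A$.

We have $d_\nu^{-1/2}E_\nu(c_\nu c_\nu^*)d_\nu^{-1/2}\le1$, and $\Psi_\nu$ is subtracial. So for $x\ge0$,
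$$\tau(\Phi(x))\le\sum_\nu(\mathrm{Tr}\otimes\tau)\big(E_\nu(b_\nu^*xb_\nu)d_\nu\big)\le\Big(1+\eta\sum_\nu\|b_\nu\|^2\Big)\tau(x).$$
As $\Psi_\nu\to\mathrm{id}$, we have $\Phi\to\Theta_\zeta$ pointwise in $\|\cdot\|_2$. Divide $\Phi$ by the constant above and take $\eta$ small. This shows that $\mathrm{id}_A$ is a pointwise $\|\cdot\|_1$-limit of subtracial, completely positive, $L^2$-compact maps $\Phi:A\to A$.

**Step 3: unitality.** For such $\Phi$, put $h=\Phi(1)\in A$ and $\Phi'=f(h)\Phi(\cdot)f(h)$. Then $\Phi'$ is also contractive. Apply the estimate of Step 1 to the right action on the GNS bimodule of $\Phi$. It gives
$$\|\Phi'(x)-\Phi(x)\|_1\le2\|x\|\,\|h-1\|_1^{1/2}.$$
Hence $\|\Phi'(x)-x\|_2^2\le2\|x\|\,\|\Phi'(x)-x\|_1\to0$.

Finally, as in [Su, Remark 2.3], replace $\Phi'$ by
$$x\mapsto c\,\Phi'(x)+\frac{\tau(x)-c\,\tau(\Phi'(x))}{1-c\,\tau(\Phi'(1))}\,\big(1-c\,\Phi'(1)\big),\qquad c\nearrow1 .$$
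These maps are u.c.p., trace preserving and $L^2$-compact. They tend to the identity pointwise in $\|\cdot\|_2$. ∎

*Proof of Corollary C.* Let $M=\pi_\tau(D)''\rtimes\Gamma$ and $N=L\Gamma$. The expectation $xu_g\mapsto\tau(x)u_g$ of $M$ onto $N$ maps $D\rtimes_r\Gamma$ onto $C_r^*(\Gamma)$, which has the Haagerup property.

In $L^2(M)\otimes_NL^2(M)$, the tensors $x\otimes y$ with $x,y\in\pi_\tau(D)''$ span a copy of $L^2(D)\otimes L^2(D)$. Conjugation by $u_g$ acts on this copy by the diagonal action. For each minimal central projection $z$ of $\pi_\tau(D)''$, choose matrix units $e^z_{jl}$ of the corresponding summand. Put
$$\zeta=\sum_z\tau(z)^{-1/2}\sum_{j,l}e^z_{jl}\otimes e^z_{lj}.$$
The $z$-th term has squared norm $\tau(z)$, so $\zeta$ is a unit vector. It commutes with $\pi_\tau(D)''$. It does not depend on the choice of matrix units, so it also commutes with every $u_g$. A direct computation gives $\langle xu_g\zeta,\zeta\rangle=\delta_{g,e}\tau(x)$. Thus $\zeta$ generates a copy of the bimodule $L^2(M)$, and Theorem B applies.

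In each of the three examples, the acting group $\Gamma$ has the Haagerup property. The C\*-algebra $D$ of the normal subgroup has a separating sequence of $\Gamma$-equivariant finite-dimensional quotients [Su, Theorem 4.22 and Remark 4.23]. Choose a faithful invariant trace $\tau_n$ on the $n$-th quotient. Then $\tau=\sum2^{-n}\tau_n$ is a faithful invariant trace on $D$, and $\pi_\tau(D)''$ is a product of matrix algebras. ∎

## 5. Proof of Theorem D

Let $\mathbb F_2=\langle a,b\rangle$ act by shifts on $X=\{\pm1\}^{\mathbb F_2}$. Let $\mu_0$ be the uniform product measure, and let $f\in C(X)$ be the coordinate at the identity. Put
$$A_0=C(X)\rtimes_r\mathbb F_2=C_r^*((\mathbb Z/2)\wr\mathbb F_2).$$
This algebra is exact. An invariant probability measure $\nu$ on $X$ induces a trace $\tau_\nu$ on $A_0$, which is faithful if $\nu$ has full support.

For a positive measure $m$ on $X\times X$, with the diagonal action, put
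$$\mathrm{def}(m)=\|a_*m-m\|+\|b_*m-m\|,\qquad\mathrm{cor}(m)=\int f\otimes f\,dm .$$
The function $\mathrm{def}$ is weak\* lower semicontinuous. It does not increase when $m$ is restricted to an invariant Borel set.

**Lemma 4.** *Let $m$ have mass at most $1$.*

1. *If $m\ll\mu_0\times\nu$ or $m\ll\nu\times\mu_0$ for an invariant probability measure $\nu$, then $|\mathrm{cor}(m)|\le3\,\mathrm{def}(m)^{1/2}$.*
2. *For each nonempty finite invariant set $Z\subset X$ there is a weak\* neighbourhood $\mathcal V_Z$ of $\mu_0$ in $\mathrm{Prob}(X)$ with the following property. If $m$ is supported on $Z\times X$ and its second marginal is dominated by some $\nu\in\mathcal V_Z$, then $|\mathrm{cor}(m)|\le3\,\mathrm{def}(m)^{1/2}+\frac12$.*

*Proof.* (1) By symmetry, assume $m\ll\mu_0\times\nu$. Let $\eta$ be the square root of the density of $m$. Then $\sum_{s=a,b}\|s\eta-\eta\|^2\le\mathrm{def}(m)$. Write $\eta=\eta_0+\eta_1$, where $\eta_0\in1\otimes L^2(\nu)$ and $\eta_1$ is orthogonal to this subspace.

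The group $\mathbb F_2$ acts freely on its nonempty finite subsets. So $L^2(\mu_0)\ominus\mathbb C$ is a multiple of the regular representation. By Fell absorption, so is its tensor product with $L^2(\nu)$. Kesten's formula $\|\lambda(a+a^{-1}+b+b^{-1})\|=2\sqrt3$ now gives
$$\|\eta_1\|^2\le(4-2\sqrt3)^{-1}\mathrm{def}(m)\le2\,\mathrm{def}(m).$$
Since $\int f\,d\mu_0=0$, we have $\langle(f\otimes f)\eta_0,\eta_0\rangle=0$. Therefore $|\mathrm{cor}(m)|\le2\|\eta_1\|\le3\,\mathrm{def}(m)^{1/2}$.

(2) Suppose not. Then there are counterexamples $m_l$ whose second marginals are dominated by measures $\nu_l\to\mu_0$. Pass to a subsequence converging weak\* to some $m$. This measure is supported on $Z\times X$ and has second marginal at most $\mu_0$. So $m\ll\nu_Z\times\mu_0$, where $\nu_Z$ is the uniform measure on $Z$. By lower semicontinuity, $|\mathrm{cor}(m)|\ge3\,\mathrm{def}(m)^{1/2}+\frac12$. This contradicts (1). ∎

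**The traces.** Take a decreasing sequence of finite index normal subgroups of $\mathbb F_2$ with trivial intersection. Let $X_n\subset X$ be the finite set of points fixed by the $n$-th subgroup, and put $X_0=\emptyset$. The uniform measures on $X_n$ converge weak\* to $\mu_0$, and $|X_n|\to\infty$.

Let $\mu_n$ be the uniform measure on $Y_n=X_n\setminus X_{n-1}$. Passing inductively to a subsequence of the subgroups, we arrange that
$$\mu_n\to\mu_0,\qquad\mu_n\in\mathcal V_{X_{n-1}}\quad(n\ge2).$$
Put $\mu'=\sum_{n\ge1}2^{-n}\mu_n$ and $\mu=\frac12(\mu_0+\mu')$. Both measures have full support.

The trace $\tau_{\mu_0}$ is the canonical trace. It has the Haagerup property because the group $(\mathbb Z/2)\wr\mathbb F_2$ does [CSV]. The trace $\tau_{\mu'}$ has it by Corollary C, since $\mu'$ is purely atomic.

*Proof of Theorem D(1).* We show that $\tau=\tau_\mu$ does not have the Haagerup property. In $M=L^\infty(X,\mu)\rtimes\mathbb F_2$, consider the central projections $p_n=1_{Y_n}$ and $r_n=\sum_{l\ge n}p_l$. They satisfy $\tau(r_n)=2\tau(p_n)$. The normal traces $\tau_n=\tau(p_n\,\cdot\,)/\tau(p_n)$ converge pointwise on $A_0$ to $\tau_{\mu_0}\le2\tau$.

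Suppose $\Phi:A_0\to A_0$ is u.c.p., subtracial and $L^2$-compact, with $\|\Phi(w)-w\|_2<\varepsilon$ for the three unitaries $w=u_a,u_b,f$. Since $\Phi(w)\in A_0$, for large $n$ we have
$$\tau_n(|\Phi(w)-w|^2)^{1/2}<2\varepsilon .$$

Let $\zeta_n$ be the cyclic unit vector of the $M$-bimodule with $\langle x\zeta_ny,\zeta_n\rangle=\tau_n(\Phi(x)y)$. For large $n$,
$$\|w\zeta_nw^*-\zeta_n\|^2=2-2\,\mathrm{Re}\,\tau_n(\Phi(w)w^*)\le4\varepsilon .$$
The left and right actions of $C(X)$ commute. They define a probability measure $m_n$ on $X\times X$ by $\int\phi\otimes\psi\,dm_n=\langle\phi\zeta_n\psi,\zeta_n\rangle$. The vector $u_s\zeta_nu_s^*$ defines the measure $s_*m_n$ in the same way. So for large $n$,
$$\mathrm{def}(m_n)\le8\sqrt\varepsilon,\qquad\mathrm{cor}(m_n)=\tau_n(\Phi(f)f)\ge1-2\varepsilon .$$

The first marginal of $m_n$ is given by $\tau_n\circ\Phi$, so it is absolutely continuous with respect to $\mu$. The second marginal is the finitely supported measure $\mu_n$. Hence $m_n\ll\mu\times\mu_n$. Split $m_n$ into three parts according to the first coordinate.

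- The part over $X\setminus\bigcup_lX_l$ is absolutely continuous with respect to $\mu_0\times\mu_n$, so Lemma 4(1) applies to it.
- The part over $X_{n-1}$ has second marginal at most $\mu_n$, so Lemma 4(2) applies to it.
- The part over $\bigcup_{l\ge n}Y_l$ has mass $\tau_n(\Phi(r_n))\le\|\Phi(\tau(p_n)^{-1/2}r_n)\|_2$. This tends to $0$ by compactness, because the vectors $\tau(p_n)^{-1/2}r_n$ are bounded and weakly null in $L^2(M)$.

Adding the three estimates and letting $n\to\infty$ gives
$$1-2\varepsilon\le6\,(8\sqrt\varepsilon)^{1/2}+\tfrac12 .$$
This is false for small $\varepsilon$. ∎

*Proof of Theorem D(2).* The algebra $B_0=A_0\oplus A_0$ has the Haagerup property for the trace $\frac12(\tau_{\mu_0}\oplus\tau_{\mu'})$. Its diagonal subalgebra is $(A_0,\tau_\mu)$. Take reduced free products with $C(\mathbb T)$, equipped with Lebesgue measure:
$$A=A_0*_rC(\mathbb T)\ \subset\ B=B_0*_rC(\mathbb T).$$

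Both algebras are separable. Both are exact, because reduced free products preserve exactness [Dy].

In each free product, the first factor contains a unitary of trace zero, namely $u_a$. The second factor contains the unitaries $z$ and $z^2$, and $1,z,z^2$ are orthonormal. By Avitzour's theorem [Av], both $A$ and $B$ are therefore simple with a unique trace.

The algebra $B$ has the Haagerup property by [Su, Theorem 3.12]. The algebra $A$ does not, because it has a trace-preserving conditional expectation onto $(A_0,\tau_\mu)$. ∎
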